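\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\bh{\bm H}
\def\bQ{\bm Q}
\def\sQ{\mathcal{Q}}
\def\sZ{\mathcal{Z}}
\def\sO{\mathcal{O}}
\def\sF{\mathcal{F}}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Polyharmonic Maass forms of depth $3/2$ in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F46, 11F30}

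\begin{abstract}
Ahlgren, Andersen and Samart found a preimage of Dedekind's eta function under the Laplacian whose Fourier coefficients are traces of a modular function of level $6$. We extend their theorem to Siegel modular forms of every genus, and we compute all of the Fourier coefficients, including those of square index. In genus $2$ the partition numbers appear among the coefficients. We also prove that every square-integrable Siegel modular form of half-integral weight, and every Siegel modular form of integral weight, has a polyharmonic preimage under each power of the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi_{12}=\left(\frac{12}{\cdot}\right)$, write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $v=\im\tau$, and let
\[
\eta(\tau)=\sum_{m\geq1}\chi_{12}(m)q^{\frac{m^2}{24}}
\]
be the eta function. The main theorem of Ahlgren, Andersen and Samart \cite[Theorem~3]{AAS} asserts that
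\begin{multline}\label{eq:AAS}
\bh(\tau)=-i\left(1-\beta_{\frac12}\left(-\tfrac{\pi v}6\right)\right)q^{\frac1{24}}
+\sum_{0<n\equiv1(24)}\Tr_n(f)q^{\frac n{24}}
+\sum_{0>n\equiv1(24)}\frac{\Tr_n(f)}{\sqrt{|n|}}\beta_{\frac12}\left(\tfrac{\pi|n|v}6\right)q^{\frac n{24}}\\
+\sum_{m\geq1}\chi_{12}(m)\left(\frac{12h^*(m^2)}m+24\alpha\left(\tfrac{m^2v}6\right)\right)q^{\frac{m^2}{24}}
\end{multline}
transforms under $\SL_2(\Z)$ in the same way as $\eta$, and that $\Delta_{1/2}\bh=-\frac3\pi\eta$. Here $f=q^{-1}+12+\cdots$ is a modular function of level $6$, and $\Tr_n(f)$ is a sum of its CM values when $n<0$ and of its (regularized) cycle integrals when $n>0$. The function $h^*$ is a generalized Hurwitz class number, $\beta_{1/2}$ is a normalized incomplete gamma function, and $\alpha$ is a derivative of a Whittaker function. The traces of negative index encode the smallest parts function \cite{AA}.

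Much is known about forms of this type on the upper half plane. Bruinier, Funke and Imamo\=glu \cite{BFI} obtain them as theta lifts at any level. Alfes-Neumann and Schwagenscheidt \cite{AS} lift harmonic Maass forms of higher weight, and Matsusaka \cite{Mat} treats every depth at level $4$. In genus $2$, Bringmann, Raum and Richter \cite{BRR} studied harmonic Siegel--Maass forms of polynomial growth, and Westerholt-Raum \cite{WR} constructed harmonic weak forms which may have singularities along divisors. The work closest to ours is that of Bruinier, Li and M\"oller \cite{BLM}, who lift Maass forms on Shimura curves to Siegel--Maass forms of genus $2$ and compute their Fourier expansions.

Our principal result, Theorem~\ref{thm:main} below, shows that \eqref{eq:AAS} is the case $g=1$ of a formula which holds in every genus $g$. The eta function is replaced by a theta constant $\eta_\psi$, for example $\frac12\sum_{b\in\Z^g}\chi_{12}(b_1)e({}^tbZb/24)$. We construct a form $\bh_\psi$, real analytic on the whole Siegel upper half space, which transforms like $\eta_\psi$ and satisfies
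\[
\Delta_{\frac12}\bh_\psi=-\frac3\pi(2g-1)\,\eta_\psi,
\]
and we determine its complete Fourier expansion. The function $f$ is the value at $s=1$ of a Poincar\'e series $f(z,s)$, and the coefficients of $\bh_\psi$ are traces of $f(z,g)$. At square indices there are further terms, among them a Kronecker limit of an Epstein zeta function. In genus $2$ the role of the smallest parts function passes to the partition function (Corollary~\ref{cor:two}).

One may then ask which holomorphic Siegel modular forms have such preimages. We require a polyharmonic Maass form to have no singularities, to grow at most exponentially, and to be finite under the center of the enveloping algebra (see Section~\ref{sec:results}). The last condition is automatic in genus $1$. In higher genus it makes the problem overdetermined.

\begin{theorem}\label{thm:general}
Let $G$ be a holomorphic Siegel modular form of genus $g\geq1$ and weight $k\in\frac12\Z$ on a congruence subgroup. If $k\notin\Z$, assume that $G$ is square-integrable. Then for each $r\geq1$ there is a polyharmonic Maass form $H$ of weight $k$ and depth $r+\frac12$ on the same group with
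\[
\Delta_k^rH=G.
\]
It is possible to choose $H$ of moderate growth if and only if $G$ is orthogonal to the cusp forms.
\end{theorem}

In particular the theorem applies to all cusp forms, however small the weight. For $g=1$, compare Bruinier and Funke \cite{BF}, Lagarias and Rhoades \cite{LR}, and Matsusaka \cite{Mat}. We have not been able to remove the hypothesis for $k\notin\Z$. It is present only because a theorem of Franke \cite{Fr} which we quote is proved for linear groups.

For $g\geq2$, Koecher's principle rules out holomorphic forms of exponential growth. The extension of that principle proposed by Miatello and Wallach \cite{MiW} (see \cite{MT}) does not hold for the forms considered here, and Lemma~\ref{lem:radial} explains how the growth arises.

Section~\ref{sec:results} contains the definitions and the statement of the main theorem. We construct $\bh_\psi$ in Section~\ref{sec:def}, and we find its coefficients in Sections~\ref{sec:nonsquare} and~\ref{sec:square}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}.

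\section{A polyharmonic Maass form of genus $g$}\label{sec:results}

Write $Z=X+iY$ for a point of the Siegel upper half space $\HH_g$, and put $A[\lambda]={}^t\lambda A\lambda$. For $k\in\frac12\Z$ and $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2g}(\R)$ let
\[
(F|_k\gamma)(Z):=\det(CZ+D)^{-k}F(\gamma Z),\qquad \|F\|:=(\det Y)^{\frac k2}|F|.
\]
When $k\notin\Z$ we understand $\gamma$ to lie in the metaplectic cover. Congruence subgroups are then taken inside $\Gamma_0(4)$, and are lifted by the multiplier of $\sum_{b\in\Z^g}e(Z[b])$.

The center of the enveloping algebra of $\Sp_{2g}(\R)$ acts in weight $k$ through a commutative algebra $\sZ$ of differential operators which commute with $|_k$. With $\partial_{ab}=\frac12(1+\delta_{ab})\partial/\partial Z_{ab}$, this algebra contains the Laplacian
\begin{equation}\label{eq:Delta}
\Delta_k:=-4\sum_{a,b,c,d}Y_{ab}Y_{cd}\,\overline\partial_{bc}\partial_{da}+2ik\sum_{a,b}Y_{ab}\,\overline\partial_{ab},
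\end{equation}
which is a positive multiple of $\overline\partial^*\overline\partial$. For a row vector $w=(p,p')\in\R^{2g}$ put
\[
N_Z(w):=(pZ+p')\,Y^{-1}\,{}^t(p\overline Z+p'),\qquad \Ht(Z):=\max_{0\neq w\in\Z^{2g}}N_Z(w)^{-1}.
\]
Then $N_Z$ is a positive definite form of determinant $1$, and $N_{\gamma Z}(w)=N_Z(w\gamma)$. On Siegel's fundamental domain we have $Y\gg I$, $N_Z(w)\gg|w|^2/\tr Y$, and $\Ht(Z)\asymp\tr Y$. We say that $F$ has \emph{moderate growth} if $\|F\|\ll\Ht^C$ for some $C$.

A \emph{polyharmonic Maass form} of weight $k$ and depth $r+\frac12$ is a real analytic function $F$ on $\HH_g$, invariant in weight $k$ under a congruence subgroup, such that
\[
\dim\sZ F<\infty,\qquad \|F\|\ll e^{C\Ht}\ \text{ for some }C,\qquad \Delta_k^rF\text{ is holomorphic}.
\]
For $g=1$ we have $\sZ=\C[\Delta_k]$, and this is the notion used in \cite{AAS}.

Let $\Psi_g$ be the space of functions $\psi:(\Z/12\Z)^g\to\C$ such that
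\begin{equation}\label{eq:psi}
\psi(ub)=\chi_{12}(u)\psi(b)
\end{equation}
whenever $(u,6)=1$. Since $7\cdot2b\equiv2b$ and $5\cdot3b\equiv3b\pmod{12}$, the relation then holds for all $u\in\Z$. The theta constants
\[
\eta_\psi(Z):=\frac12\sum_{b\in\Z^g}\psi(b)\,e\left(\frac{Z[b]}{24}\right),\qquad\psi\in\Psi_g,
\]
are modular forms of weight $\frac12$ on a congruence subgroup. As $\psi$ is even, it is determined by $\eta_\psi$. We have $\Psi_1=\C\chi_{12}$ and $\eta_{\chi_{12}}=\eta$.

Next we recall the Poincar\'e series of \cite[\S4]{AA} and \cite[\S4]{AAS}. Let $\Gamma=\Gamma_0(6)/\{\pm1\}$, and let $\Gamma^*$ be its extension by the Atkin--Lehner involutions $W_2,W_3,W_6$. The group $\Gamma^*$ has one cusp, whose stabilizer $\Gamma_\infty$ is generated by $z\mapsto z+1$. Let $\varepsilon$ be the character of $\Gamma^*/\Gamma$ with $\varepsilon(W_2)=\varepsilon(W_3)=-1$. For $z=x+iy\in\HH$ and $\re s>1$ put
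\[
\phi_s(y):=2\pi\sqrt y\,I_{s-\frac12}(2\pi y),\qquad F_s(z):=\phi_s(y)e(-x),\qquad
f(z,s):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma^*}\varepsilon(\gamma)F_s(\gamma z).
\]
Both $F_s$ and $f(\cdot,s)$ have Laplace eigenvalue $s(1-s)$. The series continues analytically to $\re s>\frac34$, and $f(z,1)=f(z)$. The difference $f(z,s)-F_s(z)-a_s(0)y^{1-s}$ decays exponentially as $y\to\infty$, locally uniformly in $s$, where
\[
a_s(0)=\frac{4\pi^{s+1}}{(2s-1)\Gamma(s)(2^s-1)(3^s-1)\zeta(2s)}.
\]
We write $f(z,s)=\sum_{j\in\Z}f_j(y,s)e(jx)$, and we set
\[
\rho(s):=12\cdot6^{\frac{1-s}2}/a_s(0),\qquad\text{so that }\rho(1)=1.
\]

Let $\Lambda$ be the lattice of integral binary quadratic forms $Q=[a,b,c]$ with $6\mid a$. It carries the bilinear form $(Q,Q')=bb'-2ac'-2a'c$, of signature $(2,1)$. Put
\[
Q_z:=(a|z|^2+bx+c)/y.
\]
The group $\Gamma^*$ acts isometrically on $\Lambda$, with $(\gamma Q)_{\gamma z}=Q_z$. The residue of $b$ modulo $12$ is fixed by $\Gamma$, and is multiplied by $7,5,11$ under $W_2,W_3,W_6$.

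For $n\equiv1\pmod{24}$ let $\sQ_n$ be the set of $Q\in\Lambda$ of discriminant $n$ with $b\equiv1\pmod{12}$, taken positive definite if $n<0$. For $n<0$ let $z_Q\in\HH$ be the root of $Q$. For $n>0$ let $S_Q$ be the geodesic joining the roots, and let $C_Q$ be its quotient by the stabilizer of $Q$. Following Andersen \cite{And}, let $\tilde f_Q(z,s)$ be the series $f(z,s)$ without the terms for which $\gamma$ sends a root of $Q$ to $\infty$. Two terms are omitted if $n$ is a square, and none otherwise. For $\re s>1$ define
\[
\Tr_n(s):=\begin{cases}
\displaystyle\sum_{Q\in\Gamma\backslash\sQ_n}f(z_Q,s)&\text{if }n<0,\\[3ex]
\displaystyle\frac1{2\pi\sqrt n}\sum_{Q\in\Gamma\backslash\sQ_n}\int_{C_Q}\tilde f_Q(z,s)\frac{|dz|}y&\text{if }n>0.
\end{cases}
\]
If $S_Q$ ends at $\infty$, then $\tilde f_Q(z,s)\ll y^{1-\re s}$ along it as $y\to\infty$. Every rational endpoint can be moved to $\infty$ by $\Gamma^*$, so $\Tr_n(s)$ is holomorphic for $\re s>1$ for all $n$.

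There are also traces indexed by matrices. For $\bQ=(Q_1,\dots,Q_g)\in\Lambda^g$ we write $\bQ=[\bm a,\bm b,\bm c]$ with $\bm a,\bm b,\bm c\in\Z^g$. Let $T(\bQ)$ be the Gram matrix of the $Q_i$, and let $\bQ_z\in\R^g$ have entries $(Q_i)_z$. For an integral symmetric matrix $T$ of rank $2$ or $3$ put
\begin{equation}\label{eq:TrT}
\Tr_T(Y,s):=\frac{\sqrt{\det Y}}{2\pi\sqrt6}\sum_{\substack{\bQ\in\Gamma^*\backslash\Lambda^g\\T(\bQ)=T}}\psi(\bm b)\int_{\HH}f(z,s)\,e^{-\frac\pi6Y[\bQ_z]}\,d\mu,
\qquad d\mu=\frac{dx\,dy}{y^2}.
\end{equation}
The sum is finite by reduction theory, and we will see that the integrals converge absolutely.

It remains to introduce some special functions. With $P_{s-1}$ the Legendre function, let
\[
\mathcal W_n(v,s):=\begin{cases}
\displaystyle2\sqrt{v/6}\int_1^\infty P_{s-1}(u)\,e^{-\frac\pi6|n|vu^2}\,du&\text{if }n<0,\\[2ex]
\displaystyle2\sqrt{nv/6}\int_0^\infty{}_2F_1\left(\tfrac s2,\tfrac{1-s}2;\tfrac12;-u^2\right)e^{-\frac\pi6nvu^2}\,du&\text{if }n>0,
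\end{cases}
\]
\[
\mathcal M(v,s):=\frac1\pi\int_0^\infty\phi_s(y)e^{-6\pi y^2/v}\,\frac{dy}y,\qquad
A_n(v,s):=\rho(s)\big(\Tr_n(s)\mathcal W_n(v,s)+\delta_{n,1}\mathcal M(v,s)\big).
\]
At $s=1$ the functions $\mathcal W_n$ and $\mathcal M$ reduce to the factors $|n|^{-1/2}\beta_{1/2}(\pi|n|v/6)$, $1$ and $-i(1-\beta_{1/2}(-\pi v/6))$ in \eqref{eq:AAS}.

Let $\lambda\in\Z^g$ be primitive and put $v=Y[\lambda]$. For $\bm c\in\Z^g$ let $u_{\bm c}={}^t\lambda Y\bm c/v$ and $Y_\lambda[\bm c]=Y[\bm c]-vu_{\bm c}^2$. Then $Y_\lambda$ is a positive definite form on $\Z^g/\Z\lambda$. For $g\geq2$ its completed Epstein zeta function
\[
\zeta^*(Y_\lambda,s):=\pi^{-s}\Gamma(s)\sum_{0\neq\bm c\in\Z^g/\Z\lambda}Y_\lambda[\bm c]^{-s}
\]
continues to $\C$, with simple poles at $0$ and $\frac{g-1}2$ only. For $m\geq1$ define
\begin{multline}\label{eq:K}
K_m(Y,\lambda,s):=\frac6\pi\,\zeta^*\left(Y_\lambda,\tfrac{s-1}2\right)\\
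+\frac{\rho(s)}\pi\sum_{0\neq\bm c\in\Z^g/\Z\lambda}\ \sum_{\ell\neq0}e(-\ell u_{\bm c})\int_0^\infty f_{\ell m}(y,s)\exp\left(-\frac{6\pi\ell^2y^2}v-\frac{\pi Y_\lambda[\bm c]}{6y^2}\right)\frac{dy}y.
\end{multline}
For $g=1$ put $K_m:=0$.

\begin{theorem}\label{thm:main}
Let $g\geq1$ and $0\neq\psi\in\Psi_g$. With $\lambda$ running over the primitive vectors of $\Z^g$ up to sign, the Fourier series
\begin{multline}\label{eq:main}
\bh_\psi(Z,s)=\sum_\lambda\psi(\lambda)\sqrt{\frac{\det Y}{Y[\lambda]}}\ \Bigg(\sum_{n\equiv1(24)}A_n(Y[\lambda],s)\,e\left(\frac{nZ[\lambda]}{24}\right)\\
+\sum_{m\geq1}\chi_{12}(m)K_m(Y,\lambda,s)\,e\left(\frac{m^2Z[\lambda]}{24}\right)\Bigg)
+\rho(s)\sum_{\rank T=2,3}\Tr_T(Y,s)\,e\left(\frac{\tr TZ}{24}\right)
\end{multline}
converges for $\re s>1$, $s\neq g$, and has the following properties.
\begin{enumerate}
\item It continues to $\re s>\frac34$ with a single pole, which is simple, lies at $s=g$, and has residue $\frac{12}\pi\eta_\psi$. It is an eigenfunction of $\sZ$, and its eigenvalue under $\Delta_{1/2}$ is $\frac14(g-s)(g+s-1)$.
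\item The constant term $\bh_\psi(Z)$ of its Laurent expansion at $s=g$ is a polyharmonic Maass form of weight $\frac12$ and depth $\frac32$, and
\[
\Delta_{\frac12}\bh_\psi=-\frac3\pi(2g-1)\,\eta_\psi.
\]
\item If $\gamma\in\Sp_{2g}(\Z)$ and $\eta_\psi|_{1/2}\gamma=\eta_{\psi'}$, then $\bh_\psi(\cdot,s)|_{1/2}\gamma=\bh_{\psi'}(\cdot,s)$ and $\bh_\psi|_{1/2}\gamma=\bh_{\psi'}$.
\item If $g=1$ and $\psi=\chi_{12}$, then $\bh_\psi$ is the form \eqref{eq:AAS}.
\item If $g\geq2$, the expansion of $\bh_\psi$ is obtained from \eqref{eq:main} by setting $s=g$ and replacing $\zeta^*$ by its constant term at $\frac{g-1}2$. This form does not have moderate growth.
\end{enumerate}
\end{theorem}

By (1), the coefficient of $(s-g)^j$ in $\bh_\psi(Z,s)$ has depth $j+\frac32$, so \eqref{eq:main} also yields explicit forms of higher depth. For $g\geq2$ the value $\bh_\psi(Z,1)$ is an eigenform in which the $A_n$ with $n$ not a square are exactly the coefficients of \eqref{eq:AAS}. Thus the traces of $f$ itself occur in every genus.

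In genus $2$ the coefficients can be made more concrete. If $T(Q_1,Q_2)$ is positive definite, then the geodesics $S_{Q_1}$ and $S_{Q_2}$ meet at a CM point, which we call $z_{\bQ}$.

\begin{corollary}\label{cor:two}
Let $g=2$, and write $\bh_\psi(Z)=\sum_Ta(T,Y)e(\tr TZ/24)$. If $T=(1-24n)\lambda\,{}^t\lambda$ with $n\geq1$ and $\lambda$ primitive, then
\[
a(T,Y)=\frac{12}5\,\psi(\lambda)\,p(n)\,\frac{\sqrt{\det Y}}{Y[\lambda]}\,e^{-\frac\pi6(24n-1)Y[\lambda]},
\]
where $p(n)$ is the number of partitions of $n$. If $T$ is positive definite, then
\[
\lim_{R\to\infty}a(T,RY)=\frac6{5\sqrt{\det T}}\sum_{\substack{\bQ\in\Gamma^*\backslash\Lambda^2\\T(\bQ)=T}}\psi(\bm b)f(z_{\bQ},2),
\]
and the numbers $f(z_{\bQ},2)$ are algebraic.
\end{corollary}

\section{Construction of the form $\bh_\psi(Z)$}\label{sec:def}

We obtain $\bh_\psi(Z,s)$ as a theta lift of $f(z,s)$, regularized in the manner of \cite{BFI}. The kernel is
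\[
\Theta_\psi(Z,z):=\sqrt{\det Y}\sum_{\bQ\in\Lambda^g}\psi(\bm b)\,e\left(\frac{\tr T(\bQ)Z}{24}\right)e^{-\frac\pi6Y[\bQ_z]}.
\]
By \eqref{eq:psi} we have $\Theta_\psi(Z,\gamma z)=\varepsilon(\gamma)\Theta_\psi(Z,z)$ for $\gamma\in\Gamma^*$. For $w=(p,p')\in\R^{2g}$ let
\[
\theta_\psi(Z;w):=\sum_{b\in\Z^g}\psi(b)\,e\left(\frac{Z[b+12p]}{24}+p'\cdot(b+6p)\right),
\]
so that $\theta_\psi(Z;0)=2\eta_\psi(Z)$. This function is bounded, uniformly in $w$, when $Y\gg I$. By the theta transformation formula, each $\gamma\in\Sp_{2g}(\Z)$ determines a linear automorphism $\psi\mapsto\psi^\gamma$ of $\Psi_g$ such that
\begin{equation}\label{eq:thetatrans}
\theta_\psi(\cdot\,;w)|_{\frac12}\gamma=\theta_{\psi^\gamma}(\cdot\,;w\gamma)\qquad\text{for all }w\in\R^{2g}.
\end{equation}
Indeed, the translation by $B$ multiplies $\psi$ by $e(B[b]/24)$, and the inversion replaces $\psi$ by a multiple of its finite Fourier transform. Both operations preserve $\Psi_g$, because $u^2\equiv1\pmod{24}$ when $(u,6)=1$.

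The next formula is a partial Poisson summation of the kind used by Borcherds \cite{Bo}.

\begin{lemma}\label{lem:poisson}
For any function $\psi$ on $(\Z/12\Z)^g$ we have
\begin{equation}\label{eq:poisson}
\Theta_\psi(Z,z)=(\sqrt6\,y)^g\sum_{w\in\Z^{2g}}e^{-6\pi y^2N_Z(w)}\,\theta_\psi(Z;xw).
\end{equation}
The terms on the left with $\bm a=6p$ correspond to the terms on the right with $w=(p,*)$.
\end{lemma}

\begin{proof}
Put $\bm a=6p$, $\bm b'=\bm b+12xp$ and $\bm c'=\bm c+x\bm b+6x^2p$. Then $T(\bQ)=T([\bm a,\bm b',\bm c'])$ and $\bQ_z=6yp+\bm c'/y$. The term of $\Theta_\psi$ attached to $\bQ$ is therefore
\[
\sqrt{\det Y}\,\psi(\bm b)\,e\left(\frac{Z[\bm b']}{24}-p\cdot X\bm c'\right)\exp\left(-6\pi y^2Y[p]-\frac{\pi Y[\bm c']}{6y^2}\right).
\]
The Fourier transform of $e(-p\cdot X\bm c')\exp(-\pi Y[\bm c']/6y^2)$ at $p'$ equals
\[
(\sqrt6\,y)^g(\det Y)^{-\frac12}\exp\left(-6\pi y^2Y^{-1}[Xp+p']\right).
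\]
Since $N_Z(p,p')=Y[p]+Y^{-1}[Xp+p']$, Poisson summation over $\bm c$ gives \eqref{eq:poisson}.
\end{proof}

Let $\sF$ be a fundamental domain for $\Gamma^*$ which agrees with the strip $0\leq x\leq1$ above $y=1$, and whose truncations $\sF_R=\sF\cap\{y\leq R\}$ are compact. For $\re s>\frac34$ we define
\begin{multline}\label{eq:I}
I(Z,s):=\int_{\sF_1}f(z,s)\Theta_\psi(Z,z)\,d\mu
+\int_1^\infty\!\!\int_0^1f(z,s)\left(\Theta_\psi(Z,z)-2(\sqrt6\,y)^g\eta_\psi(Z)\right)d\mu\\
+\frac{2\cdot6^{g/2}a_s(0)}{s-g}\,\eta_\psi(Z)
\end{multline}
and
\begin{equation}\label{eq:Hdef}
\bh_\psi(Z,s):=\frac{\rho(s)}{2\pi\sqrt6}\,I(Z,s).
\end{equation}

\begin{proposition}\label{prop:def}
The function \eqref{eq:Hdef} is real analytic in $Z$, and satisfies assertions \textup{(1)--(4)} of Theorem~\ref{thm:main}.
\end{proposition}

The differential equations come from the following lemma, which is proved after the proposition and is used again in Section~\ref{sec:general}. Write $Z=\left(\begin{smallmatrix}\tau&\mathfrak z\\{}^t\mathfrak z&\tau'\end{smallmatrix}\right)$ with $\tau'\in\HH$. Let $w_0=(0,\dots,0,1)$ and
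\[
t=t(Z):=N_Z(w_0)^{-1}=\im\tau'-(\im\tau)^{-1}[\im\mathfrak z].
\]
For $m>0$ let $\sO_m$ be the space of holomorphic functions of the shape $\Phi(Z)=\varphi(\tau,\mathfrak z)e(m\tau')$. Put $\vartheta=t\frac d{dt}$.

\begin{lemma}\label{lem:radial}
Fix $k\in\frac12\Z$ and $m>0$.
\begin{enumerate}
\item For each $D\in\sZ$ there is an ordinary differential operator $D^\flat$, polynomial in $t$ and $\vartheta$, such that $D(h(t)\Phi)=(D^\flat h)(t)\Phi$ for all $\Phi\in\sO_m$ and all smooth $h$. We have
\[
\Delta_k^\flat=-\vartheta(\vartheta+k-g)+4\pi mt\vartheta.
\]
\item Suppose that $\re(2\sigma+k+1-g)>0$. Then $M_\sigma(t):=t^\sigma\,{}_1F_1(\sigma;2\sigma+k+1-g;4\pi mt)$ is an eigenfunction of each $D^\flat$. The eigenvalue is a polynomial in $\sigma$, equal to $-\sigma(\sigma+k-g)$ when $D=\Delta_k$.
\item The algebra $\sZ^\flat$ is a finitely generated $\C[\Delta_k^\flat]$-module.
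\end{enumerate}
\end{lemma}

We will also unfold several integrals which converge only conditionally. Suppose that $F$ and $G$ are continuous, that $F(z+1)=F(z)$, that $G(\gamma z)=\varepsilon(\gamma)G(z)$ for $\gamma\in\Gamma^*$, and that $FG$ is $\mu$-integrable on $[0,1]\times(0,1]$. Then
\begin{equation}\label{eq:unfold}
\lim_{R\to\infty}\int_{\sF_R}G(z)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma^*}\varepsilon(\gamma)F(\gamma z)\,d\mu=\lim_{R\to\infty}\int_0^R\!\!\int_0^1FG\,d\mu
\end{equation}
if either limit exists. To see this, note that the integral on the left unfolds to the part of the strip on which $\im\gamma z\leq R$ for all $\gamma$. Since $\im\gamma z\leq1/(6y)$ for $\gamma\notin\Gamma_\infty$, this part differs from $\{y\leq R\}$ by a subset of $\{y<1/(6R)\}$. The same inequality shows that
\begin{equation}\label{eq:fbound}
f(z,s)\ll e^{2\pi(y+1/y)}\qquad\text{on }\HH,\text{ locally uniformly in }s.
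\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
By \eqref{eq:thetatrans} and \eqref{eq:poisson} we have $\Theta_\psi(\cdot,z)|_{1/2}\gamma=\Theta_{\psi^\gamma}(\cdot,z)$. For $Z$ in Siegel's fundamental domain and $z\in\sF$, formula \eqref{eq:poisson} gives
\[
\Theta_\psi(Z,z)-2(\sqrt6\,y)^g\eta_\psi(Z)\ll(y\tr Y)^ge^{-\delta y^2/\tr Y}
\]
with some $\delta>0$. Hence the integrals in \eqref{eq:I} converge for every $Z$, are continuous in $Z$ and holomorphic in $s$, and are $O(e^{C\tr Y})$ on the fundamental domain, locally uniformly in $s$. This holds for all $\psi\in\Psi_g$, so we obtain (3) and the bound $\|\bh_\psi\|\ll e^{C\Ht}$. The only pole comes from the last term of \eqref{eq:I}, and the residue of \eqref{eq:Hdef} there is $\frac{12}\pi\eta_\psi$.

Suppose now that $\re s>g+1$. Then
\begin{equation}\label{eq:Ilimit}
I(Z,s)=\lim_{R\to\infty}\int_{\sF_R}f(z,s)\Theta_\psi(Z,z)\,d\mu,
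\end{equation}
locally uniformly in $Z$. As $y\to0$ we have $\phi_s(y)\ll y^{\re s}$, and the sum of the absolute values of the terms of \eqref{eq:poisson} is $O(y^{-g})$. So \eqref{eq:unfold} applies with $F=F_s$. The term $w=0$ of \eqref{eq:poisson} vanishes after integration over $x$, and what remains converges absolutely and locally uniformly in $Z$. Thus
\begin{equation}\label{eq:poincare}
I(Z,s)=\sum_{w\neq0}h_s\left(N_Z(w)^{-1}\right)\Phi_w(Z),\qquad\Phi_w(Z):=\int_0^1\theta_\psi(Z;xw)e(-x)\,dx,
\end{equation}
where $h_s(t)=6^{g/2}\int_0^\infty\phi_s(y)y^{g-2}e^{-6\pi y^2/t}\,dy$. Integrating the power series of the Bessel function term by term, we find that
\begin{equation}\label{eq:hs}
h_s(t)=\frac{6^{g/2}\pi^{s+\frac12}\Gamma(\sigma)}{(6\pi)^\sigma\,\Gamma(s+\frac12)}\,M_\sigma(t),\qquad\text{with }\ \sigma=\frac{s+g-1}2,\quad k=\frac12,\quad m=\frac1{24}.
\end{equation}
Write $w=nw_0\gamma$ with $n\geq1$ and $\gamma\in\Sp_{2g}(\Z)$, and choose $\psi_1$ with $\psi_1^\gamma=\psi$. By \eqref{eq:thetatrans},
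\[
\Phi_w=\Bigg(\sum_{nb_g=1}\psi_1(b)\,e\left(\frac{Z[b]}{24}\right)\Bigg)\Bigg|_{\frac12}\gamma.
\]
The inner sum is empty if $n>1$, and lies in $\sO_{1/24}$ if $n=1$. By Lemma~\ref{lem:radial}, all the terms of \eqref{eq:poincare} are eigenfunctions of $\sZ$ with the same eigenvalues. These are polynomials in $s$, and the one for $\Delta_{1/2}$ is $\frac14(g-s)(g+s-1)$.

It follows that $I(\cdot,s)$ satisfies the same equations as a distribution, first for $\re s>g+1$ and then for $\re s>\frac34$ by analytic continuation. Since $\Delta_{1/2}$ is elliptic, $I(\cdot,s)$ and its Laurent coefficients are real analytic. This proves (1). On comparing Laurent coefficients at $s=g$ we see that $\sZ\bh_\psi\subseteq\C\bh_\psi+\C\eta_\psi$, and that $\Delta_{1/2}\bh_\psi=-\frac{2g-1}4\cdot\frac{12}\pi\eta_\psi$. This proves (2).

Finally let $g=1$ and $\psi=\chi_{12}$. In \cite[\S3]{AAS} the form $\bh$ is defined as the constant term at $s'=\frac34$ of $\frac6\pi c(s')P(\tau,s')$. In the variable $s=2s'-\frac12$, the function $P(\tau,s')$ is the Poincar\'e series with the multiplier of $\eta$ and the seed $(\pi/6)^{s/2}M_{s/2}(v)q^{1/24}$, summed over primitive vectors up to sign, and the normalizing factor is
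\[
\frac6\pi c(s')=\frac{\rho(s)\Gamma(\frac s2)}{\sqrt\pi\,\Gamma(s+\frac12)}.
\]
By \eqref{eq:poincare} and \eqref{eq:hs} we have $I(\tau,s)=2\sqrt{6\pi}\,\Gamma(\frac s2)\Gamma(s+\frac12)^{-1}P(\tau,s')$. Therefore $\bh_\psi(\tau,s)=\frac6\pi c(s')P(\tau,s')$, which gives (4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
Let $J$ be the stabilizer of $w_0$ in $\Sp_{2g}(\R)$. It preserves $t(Z)$, and it carries $Z$ to $Z_t:=i\diag(1,\dots,1,t)$ with $t=t(Z)$. The real translations of $\tau'$ are central in $J$, so $J$ preserves $\sO_m$.

Fix $D$, $h$ and $t$, and consider the linear functional $L(\Phi)=D(h\Phi)(Z_t)$ on $\sO_m$. Choose $\xi\in\R$ with $\xi/\pi$ irrational. Let $\omega\in J$ have both diagonal blocks equal to $\diag(\cos\xi,\dots,\cos\xi,1)$, and upper right and lower left blocks equal to $\pm\diag(\sin\xi,\dots,\sin\xi,0)$. Then $\omega$ fixes $Z_t$, and its differential there multiplies $d\tau$, $d\mathfrak z$, $d\tau'$ by $e^{2i\xi}$, $e^{i\xi}$, $1$. Let $\Omega$ be the constant multiple of the operator $|_k\omega$ which preserves values at $Z_t$. Since $D$ commutes with $\Omega$, we have $L\circ\Omega=L$.

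Let $\sO^{(j)}\subseteq\sO_m$ consist of the functions which vanish to order at least $j$ at $Z_t$. Taking the terms of degree $j$ in the Taylor series identifies $\sO^{(j)}/\sO^{(j+1)}$ with the homogeneous polynomials of degree $j$ in the entries of $\tau-iI$ and $\mathfrak z$. The point is that $\tau'$ does not occur. The eigenvalues of $\Omega$ on this space therefore have the form $e^{in\xi}$ with $j\leq n\leq2j$, and so
\[
\sO^{(j)}=(\Omega-1)\sO^{(j)}+\sO^{(j+1)}\qquad\text{for }j\geq1.
\]
Now $L$ vanishes on $\sO^{(j)}$ when $j$ exceeds the order of $D$. By descending induction it vanishes on $\sO^{(1)}$. Hence $L(\Phi)=\tilde h(t)\Phi(Z_t)$ with $\tilde h(t)$ independent of $\Phi$. Applying this to $\Phi|_k\gamma$ for $\gamma\in J$, we get $D(h\Phi)=\tilde h\Phi$ on all of $\HH_g$.

To find $\tilde h$, take $\Phi=e(m\tau')$ and use the symplectic map $Z\mapsto Z[\diag(1,\dots,1,\sqrt t)]$, which sends $iI$ to $Z_t$. This gives
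\[
\tilde h(t)=e^{2\pi mt}\,D\big(h(t\cdot t(Z))\,e(mt\tau')\big)\big|_{Z=iI},
\]
which is a fixed linear combination of the functions $t^j\vartheta^lh(t)$.

For $D=\Delta_k$ we evaluate \eqref{eq:Delta} at $Z_t$. The derivatives in $\tau$ contribute nothing, since $h\Phi$ is holomorphic in $\tau$ when $\mathfrak z=0$. Each of the $g-1$ entries of $\mathfrak z$ contributes $-2t\,\partial_{\mathfrak z_a}\overline\partial_{\mathfrak z_a}(h\Phi)=th'\Phi$. The variable $\tau'$ contributes $(-t^2h''-kth'+4\pi mt^2h')\Phi$. This completes the proof of (1).

A series $\sum_{j\geq0}c_jt^{\sigma+j}$ is an eigenfunction of $\Delta_k^\flat$ with eigenvalue $-\sigma(\sigma+k-g)$ exactly when
\[
j(2\sigma+k-g+j)\,c_j=4\pi m(\sigma+j-1)\,c_{j-1}\qquad(j\geq1),
\]
that is, when it equals $c_0M_\sigma$. As $D^\flat$ commutes with $\Delta_k^\flat$, the function $D^\flat M_\sigma$ is such a series, and its coefficient $c_0$ is a polynomial in $\sigma$ by (1). This proves (2).

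A nonzero ordinary differential operator cannot annihilate every $M_\sigma$. So the eigenvalues embed $\sZ^\flat$ in $\C[\sigma]$. The latter is a finite module over the Noetherian ring $\C[\sigma(\sigma+k-g)]$, and (3) follows.
\end{proof}

\section{Traces and the nonsquare indices}\label{sec:nonsquare}

Until the proof of Theorem~\ref{thm:main} we assume that $\re s>g+1$. By \eqref{eq:Ilimit}, the coefficient of $e(\tr TZ/24)$ in \eqref{eq:Hdef} is
\begin{equation}\label{eq:coeff}
\frac{\rho(s)\sqrt{\det Y}}{2\pi\sqrt6}\,\lim_{R\to\infty}\int_{\sF_R}f(z,s)\sum_{T(\bQ)=T}\psi(\bm b)\,e^{-\frac\pi6Y[\bQ_z]}\,d\mu.
\end{equation}
Apply Lemma~\ref{lem:poisson} to the constant function $\psi=1$, keep the terms with $p\neq0$, and extract a Fourier coefficient in $X$. For fixed $T$ and $Y$ this gives
\begin{equation}\label{eq:bound}
\sum_{T(\bQ)=T,\ \bm a\neq0}e^{-\frac\pi6Y[\bQ_z]}\ll\begin{cases}e^{-\delta y^2}&\text{if }y\geq1,\\y^{-g}&\text{if }y\leq1.\end{cases}
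\end{equation}

The sum in \eqref{eq:coeff} is empty if $\rank T>3$. If $T=0$ then $24\mid b_i^2$ for each $i$, so $\psi(\bm b)=\psi(0)=0$. If $\rank T$ is $2$ or $3$ then $\bm a\neq0$, since otherwise $T=\bm b\,{}^t\bm b$. By \eqref{eq:fbound} and \eqref{eq:bound}, the sum and the integral then converge absolutely. The $Q_i$ span a nondegenerate subspace of dimension at least $2$, so the stabilizer of $\bQ$ in ${\rm SO}(2,1)$ is trivial. Hence \eqref{eq:coeff} unfolds to $\rho(s)\Tr_T(Y,s)$.

There remain the matrices $T=n\lambda\,{}^t\lambda$ with $n\neq0$ and $\lambda$ primitive. Put $v=Y[\lambda]$. The span of the $Q_i$ is either a line or a degenerate plane. The second case occurs only when $n$ is a square, and we treat it in the next section. In the first case $Q_i=\lambda_iQ$ for a unique $Q=[a,b,c]$ in the set $\Lambda_n$ of forms in $\Lambda$ of discriminant $n$, and $\psi(\bm b)=\chi_{12}(b)\psi(\lambda)$. This vanishes unless $n\equiv1\pmod{24}$, which we now assume. By \eqref{eq:unfold} with $F=F_s$, the lines contribute
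\begin{equation}\label{eq:lines}
\psi(\lambda)\sqrt{\frac{\det Y}v}\;\rho(s)\,(B_n+B_n^0)
\end{equation}
to \eqref{eq:coeff}, where $B_n$ and $B_n^0$ are the parts with $a\neq0$ and $a=0$ of
\[
\frac{\sqrt v}{2\pi\sqrt6}\int_0^\infty\!\!\int_0^1F_s(z)\sum_{Q\in\Lambda_n}\chi_{12}(b)\,e^{-\frac\pi6vQ_z^2}\,d\mu.
\]
The use of \eqref{eq:unfold} is justified by \eqref{eq:bound} with $g=1$, since the sum of the terms with $a=0$ is bounded as $y\to0$. Note that $B_n^0=0$ unless $n$ is a square. We evaluate $B_n$ by the mean value argument of Katok and Sarnak \cite{KS}.

\begin{lemma}\label{lem:Bn}
For every $n\equiv1\pmod{24}$ we have $B_n=\Tr_n(s)\mathcal W_n(v,s)$.
\end{lemma}

\begin{proof}
The group $\Gamma_\infty$ acts freely on the forms with $a\neq0$. By \eqref{eq:bound} we may unfold again:
\[
B_n=\frac{\sqrt v}{2\pi\sqrt6}\sum_{\substack{Q\in\Gamma_\infty\backslash\Lambda_n\\a\neq0}}\chi_{12}(b)\int_{\HH}F_s(z)\,e^{-\frac\pi6vQ_z^2}\,d\mu.
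\]
If $n<0$ then $Q_z^2=|n|u^2$, where $u$ is the hyperbolic cosine of the distance from $z$ to $z_Q$. The mean of $F_s$ over the circle with parameter $u$ is $P_{s-1}(u)F_s(z_Q)$, and the area element in $u$ is $2\pi\,du$. So $Q$ contributes $\frac12\chi_{12}(b)F_s(z_Q)\mathcal W_n(v,s)$ to $B_n$.

If $n>0$ then $Q_z=\sqrt n\,u$, where $u$ is the hyperbolic sine of the signed distance from $z$ to $S_Q$. Let $l$ be the arc length parameter of the nearest point of $S_Q$. Then
\[
d\mu=du\,dl,\qquad-\Delta_0=\partial_u(1+u^2)\partial_u+(1+u^2)^{-1}\partial_l^2.
\]
Because $a\neq0$, both ends of $S_Q$ lie on the real axis, so $F_s$ and its derivatives in $u$ and $l$ decay exponentially as $|l|\to\infty$. Thus $V(u)=\int_\R F_s\,dl$ satisfies $((1+u^2)V')'=s(s-1)V$. Its even part is therefore $V(0)\,{}_2F_1(\frac s2,\frac{1-s}2;\frac12;-u^2)$, and $Q$ contributes
\[
\frac{\chi_{12}(b)}{2\pi\sqrt n}\,\mathcal W_n(v,s)\int_{S_Q}F_s(z)\frac{|dz|}y.
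\]

In both cases the contribution is $O(|a|^{-\re s})$, even with $|F_s|$ in place of $F_s$. There are at most $2|a|$ classes for each $a$, so we may group the terms into $\Gamma^*$-orbits. The orbit of $Q$ replaces $F_s(z_Q)$ by $f(z_Q,s)$ if $n<0$, and $\int_{S_Q}F_s$ by $\int_{C_Q}\tilde f_Q$ if $n>0$. The terms missing from $\tilde f_Q$ are those for which $\gamma Q$ has $a=0$.

Finally, $\Gamma^*/\Gamma$ permutes the four residues $b\in(\Z/12\Z)^\times$ simply transitively, and $\Gamma$ has no elliptic elements. So the orbits are represented by $\Gamma\backslash\sQ_n$, together with the negatives of these forms when $n<0$. The lemma follows.
\end{proof}

\section{The square indices and the proof of Theorem~\ref{thm:main}}\label{sec:square}

\begin{proposition}\label{prop:square}
Let $T=n\lambda\,{}^t\lambda$ be as above. Tuples $\bQ$ with $T(\bQ)=T$ which span a plane exist only if $n=m^2$ with $m\geq1$, and then they contribute
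\[
\psi(\lambda)\sqrt{\frac{\det Y}v}\;\chi_{12}(m)K_m(Y,\lambda,s)
\]
to \eqref{eq:coeff}. Moreover $B_n^0=\delta_{n,1}\mathcal M(v,s)$.
\end{proposition}

\begin{proof}
Both statements rest on the identity
\begin{equation}\label{eq:gauss}
\sum_{c\in\Z}\exp\left(-\frac{\pi v(u+c)^2}{6y^2}\right)=y\sqrt{\frac6v}\,\sum_{\ell\in\Z}e(\ell u)\,e^{-6\pi\ell^2y^2/v}.
\end{equation}
The forms in $B^0_{m^2}$ are $\pm[0,m,c]$ with $c\in\Z$. Taking $u=mx$ in \eqref{eq:gauss} and integrating over $x$, we find that only the term with $\ell m=1$ survives. This gives the value of $B_n^0$.

A degenerate rational plane is the orthogonal complement of a rational isotropic line, and so corresponds to a cusp. Hence $\Gamma^*$ permutes these planes transitively, and $\Gamma_\infty$ is the stabilizer of the plane $a=0$. A tuple in that plane has Gram matrix $\bm b\,{}^t\bm b$. So $n=m^2$, and the tuples which span it are $\pm[0,m\lambda,\bm c]$ with $\bm c\in\Z^g\setminus\Z\lambda$. The planes therefore contribute $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma^*}\varepsilon(\gamma)F(\gamma z)$ to the sum in \eqref{eq:coeff}, where
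\[
F(z)=2\chi_{12}(m)\psi(\lambda)\sum_{\bm c\notin\Z\lambda}\exp\left(-\frac{\pi Y[mx\lambda+\bm c]}{6y^2}\right).
\]
We have $Y[mx\lambda+\bm c]=v(mx+u_{\bm c})^2+Y_\lambda[\bm c]$ and $u_{\bm c+\lambda}=u_{\bm c}+1$. By \eqref{eq:gauss},
\[
F(z)=2\chi_{12}(m)\psi(\lambda)\,y\sqrt{\frac6v}\sum_{0\neq\bm c\in\Z^g/\Z\lambda}\ \sum_{\ell\in\Z}e(-\ell(mx+u_{\bm c}))\exp\left(-\frac{6\pi\ell^2y^2}v-\frac{\pi Y_\lambda[\bm c]}{6y^2}\right).
\]
As $y\to0$ we have $F(z)\ll e^{-\delta/y^2}$. In view of \eqref{eq:fbound}, we may apply \eqref{eq:unfold} with $G=f(\cdot,s)$.

By \eqref{eq:fbound}, the terms with $\ell\neq0$ converge absolutely, and locally uniformly on $\re s>\frac34$. They give the double sum in \eqref{eq:K}. The terms with $\ell=0$ do not depend on $x$, so they meet only the constant term of $f(z,s)$. In the normalization of \eqref{eq:K} they give
\[
\frac{\rho(s)a_s(0)}\pi\sum_{0\neq\bm c\in\Z^g/\Z\lambda}\int_0^\infty y^{1-s}\exp\left(-\frac{\pi Y_\lambda[\bm c]}{6y^2}\right)\frac{dy}y
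=\frac{\rho(s)a_s(0)}{2\pi}\,6^{\frac{s-1}2}\,\zeta^*\left(Y_\lambda,\tfrac{s-1}2\right).
\]
By the definition of $\rho(s)$, this is the first term of \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:nonsquare} and Proposition~\ref{prop:square} show that \eqref{eq:main} is the Fourier series of \eqref{eq:Hdef} when $\re s>g+1$. Each coefficient is meromorphic on $\re s>1$, so the same is true for $\re s>1$, $s\neq g$. The series converges absolutely because \eqref{eq:Hdef} is smooth in $X$. Assertions (1)--(4) are now given by Proposition~\ref{prop:def}.

Let $g\geq2$. The only terms of \eqref{eq:main} with a pole at $s=g$ are the Epstein zeta functions, which proves the first part of (5). For the second part, choose a primitive $\lambda$ with $\psi(\lambda)\neq0$, and complete it to a basis $\lambda,\bm c_2,\dots,\bm c_g$ of $\Z^g$. We may use $v$, $Y_\lambda$ and the numbers $u_{\bm c_i}$ as coordinates for $Y$. Fix $Y_\lambda=I$, so that $\det Y=v$.

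Average $\bh_\psi(Z)e(-X[\lambda]/24)$ over $X$ modulo $24$ and over $u_{\bm c_i}\in[0,1]$. This removes the double sum in \eqref{eq:K}. Since $\mathcal W_1(v,g)$ is bounded for $v\geq1$, the average is
\[
\psi(\lambda)\,e^{-\frac{\pi v}{12}}\big(\rho(g)\mathcal M(v,g)+O(1)\big).
\]
The integrand of $\mathcal M(v,g)$ is positive, and the range $|y-v/6|\leq1$ shows that $\mathcal M(v,g)\gg v^{-1}e^{\pi v/6}$. So the average grows exponentially with $v$. On the set over which we averaged, $\Ht(Z)$ is bounded by a power of $v$. Hence $\bh_\psi$ does not have moderate growth.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Bruinier and Ono \cite{BO} proved that the function
\[
-\left(\frac1{2\pi i}\frac d{dz}+\frac1{2\pi y}\right)\frac{E_2(z)-2E_2(2z)-3E_2(3z)+6E_2(6z)}{2\,\big(\eta(z)\eta(2z)\eta(3z)\eta(6z)\big)^2}
=\left(1-\frac1{2\pi y}\right)e(-z)+\frac5{\pi y}+\cdots
\]
has trace $(24n-1)p(n)$ over $\Gamma\backslash\sQ_{1-24n}$. Its CM values are algebraic by the theory of complex multiplication \cite[\S6]{Za}. It has character $\varepsilon$ and eigenvalue $-2$. Its difference with $f(z,2)$ is thus a bounded eigenfunction with negative eigenvalue, and must vanish. The first formula now follows from
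\[
\rho(2)=\frac{12\pi}{5\sqrt6},\qquad\mathcal W_n(v,2)=\frac{\sqrt6}{\pi|n|\sqrt v}\,e^{-\frac\pi6|n|v}\quad(n<0).
\]

Suppose that $T=T(\bQ)$ is positive definite. The map $z\mapsto\xi=T^{-1/2}\bQ_z$ identifies $\HH$ with $\R^2$. It is the projection of the hyperboloid model onto a plane, so $z_{\bQ}$ corresponds to $0$ and $d\mu=(1+|\xi|^2)^{-1/2}d\xi$. By \eqref{eq:fbound} we have $f(z,2)\ll e^{C|\xi|}$. After the substitution $\xi\mapsto\xi/\sqrt R$, dominated convergence gives
\[
\lim_{R\to\infty}\sqrt{\det RY}\int_{\HH}f(z,2)\,e^{-\frac\pi6RY[\bQ_z]}\,d\mu=\frac{6f(z_{\bQ},2)}{\sqrt{\det T}}.
\]
With \eqref{eq:TrT} this gives the second formula.
\end{proof}

\section{Preimages in arbitrary weight and level}\label{sec:general}

To prove Theorem~\ref{thm:general} we keep the shape of the series \eqref{eq:poincare}, but attach it to an arbitrary Fourier--Jacobi coefficient, as Kohnen and Skoruppa \cite{KSk} do for holomorphic Poincar\'e series. Spectral theory takes the place of the theta lift.

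Fix $k$ and a congruence subgroup $\Gamma'$. Let $L^2$ be the space of square-integrable functions of weight $k$ on $\Gamma'$, with the Petersson product $\langle\cdot,\cdot\rangle$. An \emph{automorphic form} is a smooth $\sZ$-finite function of weight $k$ on $\Gamma'$ with moderate growth. The kernel $\mathcal N$ of $\Delta_k$ on $L^2$ is the finite-dimensional space of square-integrable holomorphic forms. Let $\Pi$ be the orthogonal projection onto $\mathcal N$.

We use two facts from the theory of Eisenstein series. They are due to Langlands \cite{La}, except where another source is named. For an account which includes the metaplectic group see \cite[Chapters IV--VI]{MW}.

\smallskip
\noindent(S1) There are countably many smooth functions $E_j(Z,\nu)$, with $\nu\in\R^{d_j}$ and $d_j\geq0$, with the following properties.
\begin{itemize}
\item Each $E_j(\cdot,\nu)$ is an automorphic eigenfunction of $\sZ$, and $\Delta_kE_j=(\kappa_j+|\nu|^2)E_j$ with $\kappa_j\geq0$. It has moderate growth, locally uniformly in $\nu$, as do its derivatives in $\nu$.
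\item The map $U\mapsto(\langle U,E_j(\cdot,\nu)\rangle)_j$ on rapidly decreasing functions extends to an isometry of $L^2$ into $\bigoplus_jL^2(\R^{d_j})$, which turns each $D\in\sZ$ into multiplication by its eigenvalue. The $E_j$ with $d_j=0$ form an orthonormal basis of the discrete spectrum.
\item Only finitely many $\kappa_j$ lie below any given bound.
\end{itemize}
The $E_j$ are the unitary Eisenstein series built from the discrete spectra of the Levi subgroups. For the last property see \cite{BG}. It holds on the metaplectic group as well, because each cuspidal datum gives rise to finitely many $E_j$, through residues at points of a bounded set independent of the datum, while the Laplace eigenvalues of the cuspidal data tend to infinity.

\smallskip
\noindent(S2) Let $G$ be a square-integrable automorphic form which is orthogonal to all cuspidal automorphic forms. Then $G$ is a linear combination of Taylor coefficients in $\nu$ of functions $q(\nu)E(Z,\nu)$. Here $E$ is an Eisenstein series attached to a cusp form on a proper Levi subgroup, and $q$ is a polynomial which makes the product holomorphic at the point of expansion. All such Taylor coefficients are automorphic forms. For $k\in\Z$, Franke \cite[\S6]{Fr} proved the same statement without square-integrability.

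\begin{lemma}\label{lem:eis}
Let $G$ be as in Theorem~\ref{thm:general}, and suppose that it is orthogonal to the holomorphic cusp forms. Then $G=\Delta_k^rH$ for an automorphic form $H$.
\end{lemma}

\begin{proof}
A cuspidal eigenfunction of $\Delta_k$ is either holomorphic or has a nonzero eigenvalue. In both cases it is orthogonal to $G$, so (S2) applies. Thus $G$ is a sum of terms $\delta(qE)$, where $\delta$ is a linear combination of derivatives in $\nu$ at one point. We have $\Delta_k^rE=P(\nu)E$ for a nonzero polynomial $P$. Multiplication by $P$ is surjective on the functionals $\delta$ at that point, because a nonzero differential operator with constant coefficients is surjective on polynomials. Write $\delta=P\delta'$, and let $H$ be the sum of the terms $\delta'(qE)$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $U$ be a smooth function of weight $k$ on $\Gamma'$ such that $DU$ is rapidly decreasing for each $D\in\sZ$. Then there is a smooth function $u$ of weight $k$ on $\Gamma'$, of moderate growth, such that $\Delta_k^ru=U-\Pi U$, and such that $Du=0$ for every $D\in\sZ$ with $DU=0$.
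\end{lemma}

\begin{proof}
Choose $\beta\in C_c^\infty(\R)$ equal to $1$ near $0$, and let $u_1=\Delta_k^{-r}(1-\beta(\Delta_k))U$. Then $\Delta_k^ju_1\in L^2$ for all $j$, so $u_1$ is smooth. By the local elliptic estimate, $\|u_1\|(Z)^2$ is bounded by a multiple of the number of $\gamma\in\Gamma'$ which move $Z$ a distance at most $1$. This number is $O(\Ht(Z)^C)$, so $u_1$ has moderate growth.

By (S1), $\beta(\Delta_k)U$ is the finite sum of the integrals $\int b_j(\nu)E_j(\cdot,\nu)\,d\nu$, where
\[
b_j(\nu)=\beta(\kappa_j+|\nu|^2)\,\langle U,E_j(\cdot,\nu)\rangle
\]
is smooth and compactly supported. The terms with $d_j=\kappa_j=0$ add up to $\Pi U$. For each other $j$ there is a distribution $R_j$ on $\R^{d_j}$ with $(\kappa_j+|\nu|^2)^rR_j=1$. This is clear if $\kappa_j>0$. If $\kappa_j=0$ we take
\[
R_j(b)=\int_{\R^{d_j}}\big(b(\nu)-\bm 1_{|\nu|\leq1}\,b^{\circ}(\nu)\big)|\nu|^{-2r}\,d\nu,
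\]
where $b^\circ$ is the Taylor polynomial of $b$ at $0$ of degree $2r-1$. The function $u_2=\sum_jR_j(b_jE_j)$ has moderate growth, and $\Delta_k^ru_2=\beta(\Delta_k)U-\Pi U$. We put $u=u_1+u_2$.

If $DU=0$, then the product of $\langle U,E_j(\cdot,\nu)\rangle$ with the eigenvalue of $D$ on $E_j(\cdot,\nu)$ vanishes for all $j$ and $\nu$. It follows that $Du_1=Du_2=0$.
\end{proof}

\begin{proposition}\label{prop:cusp}
For each holomorphic cusp form $G_0\neq0$ there is a polyharmonic Maass form $H$ on $\Gamma'$ with $\Delta_k^rH\in\mathcal N$ and $\langle\Delta_k^rH,G_0\rangle>0$.
\end{proposition}

\begin{proof}
Let $E=\diag(0,\dots,0,1)$, and let $N$ be such that $\Gamma'$ contains the translation by $NE$. Choose $m\in\frac1N\Z$, $m>0$, for which the Fourier--Jacobi term
\begin{equation}\label{eq:FJ}
\Phi(Z)=\frac1N\int_0^NG_0(Z+xE)e(-mx)\,dx\ \in\ \sO_m
\end{equation}
is nonzero. The stabilizer $\Gamma'_0$ of $\{\pm w_0\}$ in $\Gamma'$ commutes with these translations, so it fixes $\Phi$. For a smooth function $h$ which vanishes on $(0,1]$, put
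\[
U_h:=\sum_{\gamma\in\Gamma'_0\backslash\Gamma'}\big(h(t)\Phi\big)\big|_k\gamma.
\]
The nonzero terms at $Z$ correspond to distinct vectors $\pm w=\pm w_0\gamma$ with $N_Z(w)<1$. By a packing argument there are $O(\Ht(Z)^g)$ of these. The sum is locally finite, and Lemma~\ref{lem:radial} gives
\begin{equation}\label{eq:DU}
DU_h=U_{D^\flat h}\qquad\text{for }D\in\sZ.
\end{equation}

If $h$ is supported in $[1,2]$, then $U_h$ is rapidly decreasing. Indeed, for $1\leq t(Z)\leq2$ the points $Z+xE$ in \eqref{eq:FJ} lie at a bounded distance from $Z$, as one sees by moving $Z$ to $Z_t$ with an element of $J$. Their heights are thus comparable to $\Ht(Z)$. Since $G_0$ is a cusp form, $\|\Phi\|\ll_A\Ht^{-A}$ on this region for every $A$.

Fix a smooth $h_0\geq0$, not identically zero, supported in $[1,2]$, and let $U=U_{h_0}$. Unfolding and then averaging over the translations by $xE$, we obtain
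\begin{equation}\label{eq:positive}
\langle U,G_0\rangle=\int_{\Gamma'_0\backslash\HH_g}h_0(t)\,\|\Phi\|^2>0.
\end{equation}
Let $h$ be the solution of $(\Delta_k^\flat)^rh=h_0$ which vanishes on $(0,1]$. After division by $(-t^2)^r$, this equation is monic and has bounded coefficients on $t\geq1$. So $h(t)\ll e^{Ct}$. As $\|\Phi\|$ is bounded, it follows that $\|U_h\|\ll e^{C'\Ht}$.

By \eqref{eq:DU}, Lemma~\ref{lem:solve} applies to $U$. With $u$ as in that lemma, put $H=U_h-u$. Then $\Delta_k^rH=\Pi U$, so $H$ is real analytic, and $\langle\Delta_k^rH,G_0\rangle>0$ by \eqref{eq:positive}. If $D^\flat=0$, then $D$ annihilates $U_h$ and $U$, and hence also $u$ and $H$. Therefore $\sZ H$ is a quotient of $\sZ^\flat/(\Delta_k^\flat)^{r+1}\sZ^\flat$, which is finite-dimensional by Lemma~\ref{lem:radial}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mathcal N'\subseteq\mathcal N$ be the subspace of forms $\Delta_k^rH$ with $H$ a polyharmonic Maass form on $\Gamma'$. By Lemma~\ref{lem:eis}, an element of $\mathcal N$ which is orthogonal to $\mathcal N'$ is a cusp form. By Proposition~\ref{prop:cusp} it is zero. Thus $\mathcal N'=\mathcal N$, and in particular every cusp form has a preimage.

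In general, $G$ is the sum of a cusp form and a form which is orthogonal to the cusp forms. Lemma~\ref{lem:eis} provides a preimage of moderate growth for the second summand. This proves the existence of $H$, and shows that it can be chosen of moderate growth when the first summand vanishes.

Conversely, suppose that $H$ has moderate growth. Then it is an automorphic form, so its invariant derivatives have moderate growth too. For each holomorphic cusp form $G_0$ we may therefore integrate by parts, and we find that $\langle G,G_0\rangle=\langle H,\Delta_k^rG_0\rangle=0$.
\end{proof}

\end{document}
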